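\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}

\title{On the distribution of scrambled $(0,s)$-sequences\\
and Halton sequences over unanchored boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemieux and Wiart proved that two distinct random points of a scrambled
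$(0,m,s)$-net in base $b\ge s$ both lie in a given box $A$ with probability at
most $\Vol(A)^2$. They left the case of $(0,s)$-sequences open. We prove the
inequality for the first $n$ points of every scrambled $(0,s)$-sequence, for
every $n$, and for every scrambled $(0,m,s)$-net, without the hypothesis
$b\ge s$. When $s\le b$ we obtain a stronger bound, which is attained and which
fails for $s=b+1$. We also show that the inequality is false for scrambled
Halton sequences in high dimension, although it holds there for anchored boxes.
\end{abstract}

\section{Introduction}

Discrepancy compares the fraction of an $n$-point set that lies in an
axis-parallel box with the volume of the box. The classical bounds for nets and
sequences \cite{Nie92} describe this difference well for large $n$, but say
little when $n$ is moderate and the dimension $s$ is not small. For a randomized
point set there is a question that makes sense for every $n$: is the variance of
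that fraction at most what it would be for independent points? Equivalently, if
$\bU$ and $\bV$ are two distinct points chosen at random from the set, is
\begin{equation}\label{eq:goal}
H_n(A):=P(\bU\in A,\ \bV\in A)\le \Vol(A)^2
\end{equation}
for every box $A$?

The main theorem of Lemieux and Wiart \cite{LW} is that \eqref{eq:goal} holds
for scrambled $(0,m,s)$-nets in base $b\ge s$. This restricts $n$ to powers of
$b$, which are far apart when $s$ is large, and they proposed the extension to
the first $n$ points of a $(0,s)$-sequence as future work. We prove the
following.

\begin{enumerate}
\item Inequality \eqref{eq:goal} holds for every initial segment of every
scrambled $(0,s)$-sequence, and for every scrambled $(0,m,s)$-net, including
those with $s=b+1$. The box may wrap around the unit cube
(Theorem~\ref{thm:main}(i)).
\item If $s\le b$, which is automatic for sequences, then $H_n(A)/\Vol(A)^2$ is
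at most the corresponding ratio for each single side of $A$
(Theorem~\ref{thm:main}(ii)). This is new for nets as well, and the range
$s\le b$ is sharp.
\item For Halton sequences in bases $b_1,\dots,b_s$, inequality \eqref{eq:goal}
holds if $\sum_j 1/(b_j-1)\le1$. It fails for infinitely many $n$ if
$\sum_j1/b_j\ge5$ (Theorem~\ref{thm:halton}).
\end{enumerate}

The proof has three steps. In Section~\ref{sec:pairs} we show that, for any $n$,
the law of $(\bU,\bV)$ is a mixture of the laws that arise for nets. In
Section~\ref{sec:decomp} we attach a power series to each side of the box and
decompose it into two kinds of basic series. This decomposition is due to
\cite{LW}; we give a short proof that also covers wrapped intervals. In
Section~\ref{sec:main} we expand a product of basic series and pay for each
negative term with nearby positive terms, which replaces the estimates of
binomial sums in \cite{LW}. Section~\ref{sec:limits} treats Halton sequences and
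shows that two other natural extensions are false. Open questions are listed in
Section~\ref{sec:future}, and two proofs are deferred to the appendix.

\section{Pairwise Sampling Dependence}\label{sec:def}

Throughout, $n\ge2$ and $\N_0=\{0,1,\dots\}$. Coordinate $j$ has an integer base
$b_j\ge2$, and ``in base $b$'' means that all $b_j$ equal $b$. For
$\bk\in\N_0^s$ put $M_{\bk}=\prod_jb_j^{k_j}$ and $|\bk|=\sum_jk_j$. The
\emph{elementary $\bk$-intervals} are the $M_{\bk}$ sets
$\prod_j[c_jb_j^{-k_j},(c_j+1)b_j^{-k_j})$ with integers $0\le c_j<b_j^{k_j}$.

\begin{definition}
An $n$-point set $P_n\subset[0,1)^s$ is \emph{balanced} if, for every $\bk$,
each elementary $\bk$-interval contains $\lfloor n/M_{\bk}\rfloor$ or
$\lceil n/M_{\bk}\rceil$ of its points.
\end{definition}

A $(0,m,s)$-net in base $b$ is a balanced set of $b^m$ points. The first $n$
points of a $(0,s)$-sequence are balanced, because for each $K$ they consist of
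some complete $(0,K,s)$-nets and part of one more. The first $n$ points of a
Halton sequence in pairwise coprime bases are balanced by the Chinese remainder
theorem. A $(0,m,s)$-net with $m\ge2$ must have $s\le b+1$, and a
$(0,s)$-sequence must have $s\le b$. Both values are attained when $b$ is a
prime power \cite[Ch.~4]{Nie92}.

In one dimension and base $b$, let $\gamma(x,y)$ be the number of initial digits
shared by $x$ and $y$. Let $D_i=\{(x,y):\gamma(x,y)=i\}$, a set of area
$(b-1)/b^{i+1}$. For two points of $[0,1)^s$, let $\bg$ be the vector of these
numbers, each taken in the base of its coordinate. It is finite for distinct
points of a balanced set. As in \cite{WLD}, we need just one property of
scrambling: \emph{two points with $\bg=\bi$ are sent to a pair that is uniformly
distributed on $\prod_jD_{i_j}$.} Nested uniform scrambling \cite{Owe95} has
this property. So does affine matrix scrambling in prime bases; see
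\cite[Sec.~2]{WLD}.

Let $\tilde P_n$ be the scrambled set and let $(\bU,\bV)$ be a uniformly chosen
ordered pair of distinct points of it. An \emph{arc} is an interval in $[0,1)$
or the complement of one, and we consider only arcs of positive length. A
\emph{periodic box} is a product of arcs. The \emph{pairwise sampling dependence
index} of \cite{LW} is
\[
\cE_n(\tilde P_n)=\sup_A\bigl(H_n(A)-\Vol(A)^2\bigr),
\]
where $A$ ranges over ordinary boxes. If $\hat\mu_n(f)$ is the average over
$\tilde P_n$ of a function $f\in L^2$ with variance $\sigma^2$, then
\begin{equation}\label{eq:var}
n\Var\hat\mu_n(f)=\sigma^2+(n-1)\operatorname{Cov}\bigl(f(\bU),f(\bV)\bigr).
\end{equation}

The study of scrambled nets through negative dependence began with Lemieux
\cite{Lem18}. For boxes anchored at the origin, \eqref{eq:goal} was proved for
initial segments of $(0,s)$-sequences by Wiart, Lemieux and Dong \cite{WLD}, and
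for Halton sequences by Dong and Lemieux \cite{DL}. It is also shown in
\cite{WLD} that digital nets with quality parameter $t>0$ violate the anchored
inequality. Bounds $\Var\hat\mu_n(f)\le\Gamma\sigma^2/n$ valid for all $f$ are
due to Owen \cite{Owe97} for nets, and to Gerber \cite{Ger}, Owen and Pan
\cite{OP} and Suzuki \cite{Suz} for arbitrary $n$. They have $\Gamma>1$ when
$s\ge2$, so they do not give \eqref{eq:goal}.

\section{Revisiting the Joint Distribution of Two Points}\label{sec:pairs}

We first put the volume vectors of \cite{WLD} in the form of power series. Fix a
base $b$ and set
\[
\beta=\frac b{b-1},\qquad a(z)=\frac{b-z}{b-1}=\beta\Bigl(1-\frac zb\Bigr).
\]
For a measurable $B\subseteq[0,1)$ of length $|B|$, define
\[
V_i(B)=\Vol\bigl((B\times B)\cap D_i\bigr),\qquad
\tau_B(z)=a(z)\sum_{i\ge0}V_i(B)z^i=:\sum_{k\ge0}t_k(B)z^k .
\]
Then $\tau_B(1)=|B|^2$ and $\tau_{[0,1)}=1$. Since
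$t_k=(bV_k-V_{k-1})/(b-1)$, with $V_{-1}=0$, we have the telescoping identity
\begin{equation}\label{eq:tele}
\sum_{k\le i}t_k(B)\,b^k=\frac{V_i(B)}{\Vol(D_i)} .
\end{equation}
If $\tau=\sum_{\bk}t_{\bk}\mathbf z^{\bk}$ has absolutely summable coefficients
and $\psi$ is a bounded function of $\bk$, we write
$\langle\tau,\psi\rangle=\sum_{\bk}t_{\bk}\psi(\bk)$. Following \cite{WLD}, put
$C(\bk)=M_{\bk}P(\bg(\bU,\bV)\ge\bk)$.

\begin{lemma}\label{lem:pair}
Let $P_n$ be balanced and let $A=\prod_jA_j$. Then
\begin{equation}\label{eq:H}
H_n(A)=\Bigl\langle\prod_j\tau_{A_j}(z_j),\,C\Bigr\rangle,
\end{equation}
where $\tau_{A_j}$ is formed in base $b_j$. Moreover $C(\bk)=c_n(M_{\bk})$, where
\begin{equation}\label{eq:cn}
c_n(M)=\frac{2M}{n(n-1)}\sum_{x=0}^{n-1}\Bigl\lfloor\frac xM\Bigr\rfloor
=1-\frac2{n(n-1)}\sum_{x=0}^{n-1}(x\bmod M).
\end{equation}
\end{lemma}

\begin{proof}
Given $\bg=\bi$, both points lie in $A$ with probability
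$\prod_jV_{i_j}(A_j)/\Vol(D_{i_j})$. By \eqref{eq:tele} this equals
$\sum_{\bk\le\bi}M_{\bk}\prod_jt_{k_j}(A_j)$. Averaging over $\bi$ gives
\eqref{eq:H}. The counts of a balanced set in $M$ cells are those obtained by
dealing $x=0,\dots,n-1$ cyclically into the cells. Item $x$ then joins
$\lfloor x/M\rfloor$ earlier items, which gives \eqref{eq:cn}.
\end{proof}

Now suppose that there is a single base $b$. Then $C(\bk)$ depends only on
$K=|\bk|$, so we may set all $z_j$ equal to $z$ in \eqref{eq:H}. Define
\[
\psi_n(K)=1-c_n(b^K),\qquad G_m(K)=\min(b^K,b^m).
\]
Let $x_i$ be the coefficient of $b^i$ in the base $b$ expansion of an integer
$x$. Put $S_i=\sum_{x=0}^{n-1}x_i$ and
\[
\lambda_0=1-\frac{2S_0}{(b-1)n},\qquad
\lambda_m=\frac{2(S_{m-1}-S_m)}{(b-1)n}\quad(m\ge1).
\]

\begin{theorem}\label{thm:mix}
The $\lambda_m$ are nonnegative, sum to $1$, and vanish when $b^{m-1}\ge n$.
They satisfy
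\begin{equation}\label{eq:mix}
1+(n-1)\psi_n=\sum_{m\ge0}\lambda_mG_m .
\end{equation}
Consequently, for a scrambled $(0,s)$-sequence and every $f\in L^2$,
\begin{equation}\label{eq:varmix}
n\Var\hat\mu_n(f)=\sum_{m\ge0}\lambda_m\,b^m\Var\hat\mu_{b^m}(f).
\end{equation}
\end{theorem}

\begin{proof}
Clearly $S_0\le n(b-1)/2$, and $S_i=0$ when $b^i\ge n$. Suppose $x<n$ and
$x_{i+1}>x_i$. Exchanging these two digits gives a smaller integer. Thus each
negative term of $\sum_{x<n}(x_i-x_{i+1})$ is cancelled by its own positive
term, and $S_i\ge S_{i+1}$. This proves the first sentence.

We have $G_m(K)=1+(b-1)\sum_{i<\min(K,m)}b^i$ and
$\sum_{m>i}\lambda_m=2S_i/((b-1)n)$. Hence the right side of \eqref{eq:mix} at
$K$ equals $1+\frac2n\sum_{i<K}b^iS_i$. By \eqref{eq:cn}, so does the left side.

When the number of points is $b^m$, \eqref{eq:cn} gives
$1+(b^m-1)\psi_{b^m}=G_m$. Therefore $\psi_n=\sum_{m\ge1}w_m\psi_{b^m}$ with
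$w_m=\lambda_m(b^m-1)/(n-1)$, and letting $K\to\infty$ shows that $\sum w_m=1$.
The law of $\bg$, and with it the law of $(\bU,\bV)$, is determined linearly by
$C$. So the law of $(\bU,\bV)$ for $n$ points is the mixture, with weights
$w_m$, of its laws for $b^m$ points. Now \eqref{eq:varmix} follows from
\eqref{eq:var}.
\end{proof}

By \eqref{eq:varmix}, any bound $\Var\hat\mu_n(f)\le c\,\sigma^2/n$ that holds
for a given $f$ at all powers of $b$ holds at all $n$. For example, the variance
reduction for monotone functions on $(0,m,2)$-nets proved in \cite{Lem18}
extends to every initial segment of a $(0,2)$-sequence.

\section{Decomposing Unanchored Intervals}\label{sec:decomp}

For $\kappa\ge2$ consider the interval
\[
Y_\kappa=\bigl[\,b^{-1}-b^{-\kappa},\ b^{-1}+b^{-\kappa}\bigr).
\]
Each half of $Y_\kappa$ is an elementary interval, with series
$b^{-2\kappa}z^\kappa$. Points in different halves have different first digits.
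Therefore
\begin{equation}\label{eq:Y}
\tau_{Y_\kappa}=|Y_\kappa|^2\,\frac{a+z^\kappa}2 .
\end{equation}
The coefficient of $z$ here is negative. This is what separates unanchored from
anchored intervals.

Call $z^d$ and $z^d(a+z^\kappa)/2$, for $d\ge0$ and $\kappa\ge2$, the
\emph{basic series}. Each has value $1$ at $z=1$. Let $\cC_b$ be the cone of
combinations of basic series with nonnegative summable weights.

\begin{theorem}\label{thm:cone}
For every arc $B$ we have $\tau_B\in\cC_b$.
\end{theorem}

For ordinary intervals this is the decomposition theorem of \cite{LW}. The proof
is in the appendix.

\section{Pairwise Sampling Dependence of Scrambled Nets and Sequences}
\label{sec:main}

We need two inequalities for products of series in these cones. The first allows
an arbitrary monotone test function and several bases.

\begin{proposition}\label{prop:mono}
Suppose that $\sum_{j=1}^s1/(b_j-1)\le1$ and that $\tau_j\in\cC_{b_j}$ for each
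$j$. Let $\psi:\N_0^s\to\mathbb R$ be bounded and nondecreasing in each
variable. Then
\[
\Bigl\langle\prod_j\tau_j(z_j),\psi\Bigr\rangle\ge\psi(\mathbf0)\prod_j\tau_j(1).
\]
\end{proposition}

\begin{proof}
After subtracting a constant we may assume $\psi(\mathbf0)=0$, so $\psi\ge0$. By
multilinearity we may assume that each $\tau_j$ is basic. Up to a positive
factor, the product is then
\[
\prod_jz_j^{d_j}\prod_{j\in J}
\Bigl(\frac{b_j}{b_j-1}-\frac{z_j}{b_j-1}+z_j^{\kappa_j}\Bigr)
\]
for some $J\subseteq\{1,\dots,s\}$. Expand it and pair it with $\psi$. The terms
are indexed by partitions $(J_0,J_1,J_2)$ of $J$, which record whether the
first, second or third summand was chosen. A term has the sign of
$(-1)^{|J_1|}$.

If $|J_1|$ is odd, move its least element $j$ to $J_2$. Since $\psi$ is
nondecreasing, the resulting nonnegative term is at least $b_j-1$ times the
absolute value of the original one. Each nonnegative term arises in this way at
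most once for each $j$. So at most the fraction $\sum_j1/(b_j-1)\le1$ of it is
needed to cancel negative terms.
\end{proof}

In a single base this covers $b-1$ coordinates. To reach $b+1$ we use the
special form of $G_m$, through the identity
\begin{equation}\label{eq:step}
\langle z^Ka,G_m\rangle=\frac{bG_m(K)-G_m(K+1)}{b-1}=b^m\,\one_{K\ge m}.
\end{equation}

\begin{proposition}\label{prop:net}
Let $\tau$ be a product of $s$ members of $\cC_b$, and let $m\ge0$. If
$s\le b+1$ or $m\le2$, then $\langle\tau,G_m\rangle\ge\tau(1)$.
\end{proposition}

\begin{proof}
We may assume that all factors are basic, so $\tau(1)=1$. Powers of $z$ can be
removed. Indeed, if $\rho(1)=1$, then $\langle z^d\rho,G_m\rangle$ equals $b^m$
for $d\ge m$ and equals $b^d\langle\rho,G_{m-d}\rangle$ for $d<m$. After possibly
lowering $s$ and $m$, we therefore have
\[
\tau=2^{-s}\prod_{j=1}^s(a+z^{\kappa_j}),\qquad\kappa_j\ge2 .
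\]
Within this proof put $n=b^m$ and $F=\langle\tau,G_m\rangle$. We must show that
$F\ge1$.

\smallskip\noindent\emph{Case $m\le2$.}
The first two coefficients of $\tau$ are $t_0=(\beta/2)^s\le1$ and $t_1\le0$.
Since $G_m(K)=n$ for $K\ge2$,
\[
F=n-(n-1)t_0-\bigl(n-G_m(1)\bigr)t_1\ge1 .
\]

\smallskip\noindent\emph{Case $m\ge3$ and $s\le b+1$.}
For $I\subseteq\{1,\dots,s\}$ put $K(I)=\sum_{j\notin I}\kappa_j$, so that
$2^s\tau=\sum_Iz^{K(I)}a^{|I|}$. For $i\ge1$ we have
\[
a^{i-1}=\sum_{r=0}^{i-1}(-1)^rw(i,r)z^r,\qquad
w(i,r)=\binom{i-1}r\beta^{i-1}b^{-r}.
\]
Call $(I,r)$ \emph{active} if $I\ne\emptyset$, $0\le r<|I|$ and $K(I)+r\ge m$.
Applying \eqref{eq:step} to one factor $a$ in each term with $I\neq\emptyset$
gives
\begin{equation}\label{eq:F}
2^sF=G_m(K(\emptyset))+n\Sigma,\qquad
\Sigma=\sum_{(I,r)\text{ active}}(-1)^rw(|I|,r).
\end{equation}

Let $(I,r)$ be active with $r$ odd. For each $j\in I$, the pair
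$(I\setminus\{j\},r-1)$ is also active. Charge the weight $w(|I|,r)$ in equal
shares to these $|I|$ pairs. An active pair $(I,r)$ with $r$ even and $|I|=i$
receives at most $s-i$ shares. Their total is at most
\[
\frac{s-i}{i+1}\,w(i+1,r+1)=\frac{\theta_i}{r+1}\,w(i,r),\qquad
\theta_i=\frac{(s-i)\,i}{(i+1)(b-1)} .
\]
Since $s\le b+1$, we have $\theta_1\le b/(2(b-1))\le1$, and
$\theta_i\le i/(i+1)$ for $i\ge2$. Thus no positive term is overcharged, and
\begin{equation}\label{eq:left}
\Sigma\ \ge\ \frac1{s+1}\,\#\{I:\ |I|\ge2,\ K(I)\ge m\}\ \ge\ 0 .
\end{equation}
For the first inequality we kept only what is left of the terms with $r=0$ and
$|I|\ge2$, and used $w(i,0)\ge1$.

If $n\ge2^s$, then $G_m(K(\emptyset))\ge\min(b^{2s},n)\ge2^s$, and \eqref{eq:F}
gives $F\ge1$.

If $n<2^s$, then $b^3<2^{b+1}$, which forces $b\ge9$. It follows that $8^m<2^s$,
so $s>3m\ge9$. Every $I$ with $2\le|I|\le s/2$ now has $K(I)\ge s\ge m$, and
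there are at least $2^{s-1}-s-1\ge2^{s-2}$ such sets. By \eqref{eq:F} and
\eqref{eq:left},
\[
F\ge\frac n{4(s+1)}\ge\frac{b^3}{4(b+2)}>1 .\qedhere
\]
\end{proof}

We can now prove the main result. For $A=\prod_jA_j$, write
$H_{n,j}(A_j)=P(U_j\in A_j,\ V_j\in A_j)$.

\begin{theorem}\label{thm:main}
Let $\tilde P_n$ be a scrambled balanced set in base $b$, and let
$A=\prod_jA_j$ be a periodic box.
\begin{enumerate}
\item[(i)] If $s\le b+1$ or $n\le b^2$, then $H_n(A)\le\Vol(A)^2$. In
particular, $\cE_n(\tilde P_n)\le0$ for every scrambled $(0,m,s)$-net, and for
the first $n$ points of every scrambled $(0,s)$-sequence, for every $n\ge2$.
\item[(ii)] If $s\le b$, and in particular for the first $n$ points of a
$(0,s)$-sequence, then
\[
\frac{H_n(A)}{\Vol(A)^2}\ \le\ \min_{1\le j\le s}\frac{H_{n,j}(A_j)}{|A_j|^2}
\ \le\ 1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tau=\prod_j\tau_{A_j}$, so $\tau(1)=\Vol(A)^2$. By Lemma~\ref{lem:pair}
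and \eqref{eq:mix},
\begin{equation}\label{eq:deficit}
\Vol(A)^2-H_n(A)=\langle\tau,\psi_n\rangle
=\frac1{n-1}\sum_m\lambda_m\bigl(\langle\tau,G_m\rangle-\tau(1)\bigr).
\end{equation}

(i) If $n\le b^2$, only $m\le2$ occurs in this sum. So under either hypothesis
every summand is nonnegative, by Theorem~\ref{thm:cone} and
Proposition~\ref{prop:net}. Every net and every initial segment of a sequence
satisfies one of the two hypotheses, as recalled in Section~\ref{sec:def}.

(ii) By symmetry it suffices to treat $j=1$. For each basic series $\rho$, the
function $K\mapsto\langle z^K\rho,G_m\rangle$ is nondecreasing, by
\eqref{eq:step} and the monotonicity of $G_m$. By Theorem~\ref{thm:cone} and
\eqref{eq:mix}, the bounded function
\[
\psi(k_2,\dots,k_s)=\langle z^{k_2+\dots+k_s}\tau_{A_1},\psi_n\rangle
\]
is therefore nondecreasing in each variable. Also
$\psi(\mathbf0)=|A_1|^2-H_{n,1}(A_1)$. Apply Proposition~\ref{prop:mono} to the
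remaining $s-1\le b-1$ coordinates. This gives
\[
\Vol(A)^2-H_n(A)\ge\bigl(|A_1|^2-H_{n,1}(A_1)\bigr)\prod_{j\ge2}|A_j|^2,
\]
which is the first inequality. The second is (i) with $s=1$.
\end{proof}

\begin{remark}[Sharpness]
The first inequality in (ii) is an equality when all sides but one are $[0,1)$.

In (i), equality can hold even when no side is $[0,1)$. Take a $(0,3,3)$-net in
base $2$ and $A=[\frac14,\frac34)^3=Y_2^3$. By \eqref{eq:Y},
\[
8\tau/\tau(1)=(2-z+z^2)^3=8-12z+18z^2-13z^3+9z^4-3z^5+z^6 .
\]
Pairing this with $G_3$ gives $8-24+72-48=8$, so $H_8(A)=\Vol(A)^2$.

Part (ii) fails for $s=b+1$, for every prime power $b$. Take a $(0,m,b+1)$-net
with $m=2b-1$, and let $A=Y_m\times Y_2^{\,b}$. By \eqref{eq:step}, the pairing
of $z^K(a+z^m)/2$ with $G_m$ is $\frac n2(1+\one_{K\ge m})$. The coefficients of
$2^{-b}(a+z^2)^b$ in degrees at least $2b-1$ sum to
$2^{-b}\bigl(1-\frac b{b-1}\bigr)<0$. Hence
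$\langle\tau,G_m\rangle/\tau(1)<n/2$, while the same ratio for $A_1$ alone
equals $n/2$. By \eqref{eq:deficit},
$H_n(A)/\Vol(A)^2>H_{n,1}(A_1)/|A_1|^2$.
\end{remark}

In terms of variance, part (ii) says that the scrambled set does at least as
well as a scheme that keeps any one of its coordinates and samples all the
others independently.

\begin{proposition}
Let $A$ be a periodic box of volume $\mu$. Under the hypotheses of
Theorem~\ref{thm:main}(i), $\Var\hat\mu_n(\one_A)\le\mu(1-\mu)/n$. Under those
of Theorem~\ref{thm:main}(ii), for each $j$,
\[
\Var\hat\mu_n(\one_A)\le\frac{\mu(1-\nu_j)}n+\nu_j^2\,v_j .
\]
Here $\nu_j=\mu/|A_j|$, and $v_j$ is the variance of the fraction of points
whose $j$th coordinate lies in $A_j$. For a net, $v_j\le1/(2n^2)$.
\end{proposition}

\begin{proof}
By \eqref{eq:var},
\[
\Var\hat\mu_n(\one_A)=\frac\mu n+\frac{n-1}nH_n(A)-\mu^2,\qquad
v_j=\frac{|A_j|}n+\frac{n-1}nH_{n,j}(A_j)-|A_j|^2 .
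\]
Insert $H_n(A)\le\mu^2$ for the first bound and
$H_n(A)\le\nu_j^2H_{n,j}(A_j)$ for the second. For a net, $(U_j,V_j)$ has the
same law as under stratified sampling with $n$ equal strata. At most two strata
are partly covered by $A_j$, and each contributes at most $1/(4n^2)$ to $v_j$.
\end{proof}

\section{The Single-Base Advantage}\label{sec:limits}

It is natural to expect \eqref{eq:goal} for every balanced set, whatever its
bases. On anchored boxes this is true, because then all $t_k$ are nonnegative
and $C\le1$. On unanchored boxes it is false.

\begin{theorem}\label{thm:halton}
\leavevmode
\begin{enumerate}
\item[(i)] If $\sum_j1/(b_j-1)\le1$, then every scrambled balanced set in bases
$b_1,\dots,b_s$ satisfies \eqref{eq:goal} for all periodic boxes.
\item[(ii)] If $b_1,\dots,b_s$ are pairwise coprime and $\sum_j1/b_j\ge5$, then
the first $n$ points of the scrambled Halton sequence in these bases have
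$\cE_n(\tilde P_n)>0$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

The proof is in the appendix. Since the reciprocals of the primes have a
divergent sum, part (ii) applies to the classical Halton sequence in all
sufficiently large dimensions. The dimension that the proof requires is
enormous, so the result limits what can be proved and is not a practical
warning.

The next two examples show that, even in a single base, Theorem~\ref{thm:main}
extends neither from pairs to arbitrary tuples nor from boxes to monotone
functions.

\begin{example}[More than two points]
Latin hypercube samples satisfy the analogue of \eqref{eq:goal} on anchored
boxes for any number of points \cite{GH}. Doerr and Gnewuch \cite{DG} showed
that negative dependence of all orders can fail for scrambled nets on
differences of anchored boxes. It fails on anchored boxes too.

Let $b$ be a large prime and consider Faure's $(0,2,b)$-net. Its $n=b^2$ points
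are indexed by $(x,y)\in\mathbb F_b^2$, and the first digit in coordinate
$j\in\mathbb F_b$ is $x+jy$. Apply nested uniform scrambling and let
$A=[0,1-1/b)^b$, so $\Vol(A)<1/e$. With probability $b^{-b}$, the first digit
$j^2$ is sent to $b-1$ in every coordinate $j$. In that event the point $(x,y)$
lands in $A$ exactly when $X^2-yX-x$ is irreducible over $\mathbb F_b$, so $A$
contains $b(b-1)/2$ points. Hence $q=\lfloor n/10\rfloor$ distinct random points
all lie in $A$ with probability at least
\[
b^{-b}\Bigl(\frac25-\frac1{2b}\Bigr)^q .
\]
Since $2/5>1/e$, this exceeds $\Vol(A)^q$ by a factor that is exponential in
$n$.
\end{example}

\begin{example}[Monotone integrands]
The two-dimensional result of \cite{Lem18} for monotone functions fails in
dimension five. Take a $(0,2,5)$-net in base $4$. In each coordinate, a point
shares its first digit with three other points, and no two points share two
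digits in total. As $5\cdot3=15$, any two points share exactly one digit.

Let $A=[\frac12,1)^5$, $B=[0,\frac12)^5$ and $f=\one_A-\one_B$. Then $f$ is
nondecreasing in each variable, with mean $0$ and variance $1/16$. The shared
digit makes it impossible to have one point in $A$ and another in $B$. Also
$H_{16}(A)=H_{16}(B)=\frac12(\frac16)^4$. Thus
$\operatorname{Cov}(f(\bU),f(\bV))=1/1296$, and by \eqref{eq:var} the variance
is $32/27$ times the Monte Carlo variance.
\end{example}

\section{Future Work}\label{sec:future}

Theorem~\ref{thm:main} establishes \eqref{eq:goal} for all $(0,m,s)$-nets and
all initial segments of $(0,s)$-sequences. It does not cover balanced sets in
base $b$ that have both $s>b+1$ and $n>b^2$. Such sets are neither nets nor
segments of sequences, and we do not know whether \eqref{eq:goal} holds for
them. We also do not know the least dimension in which the classical Halton
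sequence violates \eqref{eq:goal}.

\section*{Appendix: Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
We use two facts. First, by \eqref{eq:tele}, $t_0(B)$ is the probability that a
uniform pair from $D_0$ lies in $B\times B$. Both members of that pair are
uniform on $[0,1)$, so
\begin{equation}\label{eq:t0}
t_0(B)\ge\max(0,\,2|B|-1).
\end{equation}
Second, cut $[0,1)$ into $b$ equal cells. Let $B_c\subseteq[0,1)$ be the part of
$B$ in cell $c$, magnified by the factor $b$. Separating the pairs that lie in
different cells from those that lie in the same cell gives
\begin{equation}\label{eq:rec}
b^2\tau_B=Wa+z\sum_c\tau_{B_c},\qquad W=\sum_{c\ne c'}|B_c|\,|B_{c'}| .
\end{equation}
Write $\tau_u$ and $t_k(u)$ for $\tau_{[0,u)}$ and $t_k([0,u))$. Reflection
preserves each $D_i$ up to a null set, so $[1-u,1)$ also has series $\tau_u$.

\smallskip\noindent\emph{Step 1: $\tau_u$ has nonnegative coefficients.}
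This fact is from \cite{WLD}; here is a short proof. It is clear for $u=1$.
Otherwise write $bu=g+v$ with $g\in\{0,\dots,b-1\}$ and $0\le v<1$. By
\eqref{eq:rec},
\[
b^2\tau_u=Wa+z(g+\tau_v),\qquad W=g(g-1)+2gv .
\]
Using \eqref{eq:t0}, we get
\[
(b-1)b^2t_1(u)=g(b-g-2v)+(b-1)t_0(v)\ge g\bigl(1-2v+t_0(v)\bigr)\ge0 .
\]
For $k\ge2$ we have $b^2t_k(u)=t_{k-1}(v)$, and induction on $k$ completes the
step.

\smallskip\noindent\emph{Step 2: two partial cells.}
Suppose that $B$ consists of $g\le b-2$ whole cells and two intervals in two
further cells, each interval touching an endpoint of its cell. Let
$u,v\in[0,1]$ be the magnified lengths of these intervals. Put
\[
T=t_0(u)+t_0(v),\qquad R=z(\tau_u+\tau_v-T).
\]
By Step 1, $R$ is a nonnegative combination of the powers $z^\kappa$ with
$\kappa\ge2$, and $R(1)=u^2+v^2-T$. By \eqref{eq:rec},
\[
b^2\tau_B=Wa+(g+T)z+R,\qquad W=g(g-1)+2g(u+v)+2uv .
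\]
Let $W'=\min\bigl(W,(b-1)(g+T)\bigr)$. The polynomial $W'a+(g+T)z$ has
nonnegative coefficients. The remainder $(W-W')a+R$ lies in $\cC_b$ provided
$W-W'\le R(1)$, since then the multiple of $a$ can be distributed over the terms
of $R$. So it suffices to prove $W-(b-1)(g+T)\le u^2+v^2-T$, that is,
\[
g(g-b+2u+2v)-(b-2)T\le(u-v)^2 .
\]
By \eqref{eq:t0}, $g-b+2u+2v\le2u+2v-2\le T$. Hence the left side is at most
$(g-b+2)T\le0$, and $\tau_B\in\cC_b$.

\smallskip\noindent\emph{Step 3: all arcs.}
An interval that is not contained in one cell has the form treated in Step 2,
and so does its complement. If an interval $B$ is contained in cell $c$, then
$b^2\tau_B=z\tau_{B_c}$, where $B_c$ is $b$ times as long as $B$. Finitely many
such magnifications lead to Step 2, and $z\,\cC_b\subseteq\cC_b$.

Finally, let $B$ be the complement of an interval $J$ that lies in one cell.
Then $|J|\le1/2$ and $V_i(B)=V_i(J)+(1-2|J|)\Vol(D_i)$. Hence
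$\tau_B=\tau_J+1-2|J|\in\cC_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halton}]
(i) For integers $x\ge0$ we have $(x\bmod M)\le(x\bmod b_jM)$. By \eqref{eq:cn},
$\psi=1-C$ is therefore nondecreasing in each variable, and $\psi(\mathbf0)=0$.
Apply Lemma~\ref{lem:pair}, Theorem~\ref{thm:cone} and
Proposition~\ref{prop:mono}.

(ii) The bases are distinct, so the hypothesis forces $s\ge12$. Put
$i=\lfloor s/3\rfloor$, so that $i/s\ge2/7$, and put $\beta_j=b_j/(b_j-1)$.

Apply Dirichlet's theorem on simultaneous approximation to the numbers
$1/\ln b_j$. It gives a sequence $L\to\infty$ and integers $\kappa_j=\kappa_j(L)$
such that $b_j^{\kappa_j}/e^L\to1$ for every $j$. For large $L$ in this
sequence, take
\[
A=\prod_j\bigl[\,b_j^{-1}-b_j^{-\kappa_j},\ b_j^{-1}+b_j^{-\kappa_j}\bigr),
\qquad n=\bigl\lfloor2e^{(s-i)L}\bigr\rfloor .
\]
Let $N_I=\prod_{j\notin I}b_j^{\kappa_j}$. By \eqref{eq:H} and \eqref{eq:Y},
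\[
\frac{2^sH_n(A)}{\Vol(A)^2}=\sum_{I\subseteq\{1,\dots,s\}}\rho_I,\qquad
\rho_I=\prod_{j\in I}\beta_j\sum_{J\subseteq I}
\frac{(-1)^{|J|}}{\prod_{j\in J}b_j}\;c_n\Bigl(N_I\prod_{j\in J}b_j\Bigr).
\]
Note that $\sum_{x<n}\lfloor x/M\rfloor=\sum_{h\ge1}\max(n-hM,0)$. From this and
\eqref{eq:cn}, as $n\to\infty$,
\[
c_n(M)\to
\begin{cases}
1&\text{if } n/M\to\infty,\\
1/2&\text{if } n/M\to2,\\
0&\text{if } n/M\to y\le1 .
\end{cases}
\]
The ratio $n/N_I$ tends to $\infty$, $2$ or $0$ according as $|I|>i$, $|I|=i$ or
$|I|<i$. In these three cases $\rho_I$ tends to $1$, to
$\frac12\prod_{j\in I}\beta_j$, and to $0$, respectively. Thus
\begin{equation}\label{eq:limit}
2^s\Bigl(\frac{H_n(A)}{\Vol(A)^2}-1\Bigr)\ \longrightarrow\
\frac12\sum_{|I|=i}\prod_{j\in I}\beta_j-\binom si-\sum_{k<i}\binom sk .
\end{equation}
For $1\le k\le i$ we have $\binom s{k-1}<\frac12\binom sk$, so the last sum is
less than $\binom si$. By the arithmetic--geometric mean inequality and
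$\ln\beta_j\ge1/b_j$,
\[
\binom si^{-1}\sum_{|I|=i}\prod_{j\in I}\beta_j
\ \ge\ \Bigl(\prod_{j=1}^s\beta_j\Bigr)^{i/s}\ \ge\ e^{10/7}\ >\ 4 .
\]
The limit in \eqref{eq:limit} is therefore positive. Hence $H_n(A)>\Vol(A)^2$
for all large $L$ in the sequence.
\end{proof}

\end{document}
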